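\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Almost complex structures on connected sums of\\ complex projective spaces by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Goertsches and Konstantis that $m\#\CC\PP^{2n}$ is almost complex exactly for odd $m$. The structure is obtained by gluing pieces and reflecting one of them along a vector field.
\end{abstract}

\section{Introduction}

An \emph{almost complex structure} on a manifold $X$ is an endomorphism $J$ of $TX$ with $J^2=-1$. We only require $J$ to be continuous; as a section of a smooth fibre bundle, it can then be approximated by a smooth one. For $m,n\geq 1$ we write $m\#\CC\PP^{2n}$ for the connected sum of $m$ copies of $\CC\PP^{2n}$, each with its standard orientation.

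By a theorem of Hirzebruch \cite[p.\ 777]{Hirzebruch}, the Euler characteristic and the signature of a closed almost complex $4n$-manifold satisfy $\chi\equiv(-1)^n\sigma \bmod 4$.\footnote{The generalised Todd genus $\sum_{p=0}^{2n}T^py^p$ has integer coefficients with $T^p=T^{2n-p}$, and takes the values $\chi$ at $y=-1$ and $\sigma$ at $y=1$, see \cite{HirzebruchBook}. Hence $\sigma-(-1)^n\chi=4(T^{n-1}+T^{n-3}+\cdots)$.} For $m\#\CC\PP^{2n}$ we have $\chi=m(2n-1)+2$ and, depending on the orientation, $\sigma=\pm m$. If $m$ is even, then
\[
\chi-(-1)^n\sigma=m(2n-1\pm1)+2\equiv 2 \mod 4,
\]
so neither orientation comes from an almost complex structure. This classical argument, which we leave unchanged, proves one direction of the following result.

\begin{thm}[Goertsches and Konstantis \cite{GK}]\label{T:Main}
Let $m,n\geq1$. There is an almost complex structure on $m\#\CC\PP^{2n}$ precisely when $m$ is odd.
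\end{thm}

The cases $n=1$ and $n=2$ go back to Audin \cite{Audin} and to M\"uller and Geiges \cite{MG}. To prove existence in general, Goertsches and Konstantis determine the stable almost complex structures by $K$-theory, compute their Chern classes, and apply the criterion of Sutherland \cite{Sutherland} and Thomas \cite{Thomas}. Yang \cite{Yang} found a shorter proof. It also starts from a stable structure and its top Chern number. It then uses the stable range of the homotopy groups of $SO(4n)/U(2n)$, and Kahn's formulas \cite{Kahn} for the obstruction in $\pi_{4n-1}(SO(4n)/U(2n))$. In both proofs the passage from a stable structure to a genuine one is left to these cited theorems.

We will construct the structure directly on the tangent bundle, without stable structures, characteristic classes or any of these theorems. What the construction gives is the following.

\begin{thm}\label{T:Sum}
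Let $d\geq2$, and let $M_1$ and $M_2$ be closed connected almost complex manifolds of real dimension $2d$, with their induced orientations. Then $M_1\#\CC\PP^d\#M_2$ has an almost complex structure inducing its orientation.
\end{thm}

For even $d$ this statement is due to Yang \cite{Yang}, and Geiges \cite{Geiges} had proved its analogue with $S^2\times S^{2d-2}$ in place of $\CC\PP^d$. Our contribution is the proof. Its only outside ingredient is Hopf's theorem on vector fields, and Remark \ref{R:Explicit} replaces even that by a formula.

In Section \ref{S:Folded} we cut $\CC\PP^d$ into two complex manifolds whose structures differ by a reflection along the cut. We also show that such a mismatch can be removed if one side has a suitable vector field without zeros. One of the two pieces is a neighbourhood of a line $\CC\PP^1$ and has Euler characteristic $2$. In Section \ref{S:Sum} we attach $M_1$ and $M_2$ to this piece. This deletes two balls from it, and the vector field then exists.

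\section{Folded almost complex structures on $\CC\PP^d$}\label{S:Folded}

Let a closed manifold $X$ be the union of two compact submanifolds $A$ and $B$ of codimension zero, not necessarily connected, which meet in their common boundary $\Sigma$. A \emph{folded almost complex structure} on $X=A\cup B$ consists of almost complex structures $J_A$ on $A$ and $J_B$ on $B$ such that
\[
J_A=SJ_BS\quad\text{on } TX|_\Sigma
\]
for some bundle involution $S$ of $TX|_\Sigma$ whose $(+1)$-eigenbundle is $T\Sigma$. In our examples both structures are defined near $\Sigma$, and they are interchanged by a smooth involution which fixes $\Sigma$ pointwise and swaps its two sides. The differential of this involution serves as $S$.

The notion is modelled on the folded symplectic structures of Cannas da Silva, Guillemin and Woodward \cite{CGW}, for which connected sums are a basic example, and which they show to induce stable almost complex structures. To get an unstable structure we use the familiar fact that a vector field without zeros defines a reflection of the tangent bundle.

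\begin{lem}\label{L:Reflect}
Let $(J_A,J_B)$ be a folded almost complex structure on $X=A\cup B$. If $B$ has a nowhere vanishing vector field $v$ transverse to $\Sigma$, then $J_A$ extends to an almost complex structure on $X$.
\end{lem}

\begin{proof}
The field $u=\frac12(v+Sv)$ along $\Sigma$ is tangent to $\Sigma$. Take a collar $\Sigma\times[0,1]\subset B$, with $\Sigma=\{t=0\}$, so thin that $dt(v)\neq0$ on it, and replace $v$ by $v-(1-t)u$ there. This does not change $dt(v)$, so it creates no zeros, and now $Sv=-v$ along $\Sigma$.

Choose a Riemannian metric on $B$ for which $v$ is normal to $\Sigma$, and let $R\colon TB\to TB$ be the orthogonal reflection in $v^\perp$. Then $R=S$ along $\Sigma$. Hence the almost complex structures $J_A$ on $A$ and $RJ_BR$ on $B$ agree along $\Sigma$.
\end{proof}

Let $d\geq2$, and write the points of $\CC\PP^d$ as $[z:w]$ with $z\in\CC^{d-1}$ and $w\in\CC^2$. Put
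\[
P_+=\{|z|\geq|w|\}\subset U_+=\{z\neq0\},\qquad P_-=\{|z|\leq|w|\}\subset U_-=\{w\neq0\}.
\]
The involution
\[
\tau[z:w]=\left[\frac{z}{|z|^2}:\frac{w}{|w|^2}\right]
\]
of $U_+\cap U_-$ fixes the hypersurface $P_+\cap P_-$ pointwise and swaps its sides.

\begin{prop}\label{P:Fold}
There are complex structures $J_\pm$ on $U_\pm$ with $J_-=\tau^*J_+$ on $U_+\cap U_-$, such that $J_+$ induces the standard orientation of $\CC\PP^d$ and $J_-$ the opposite one.
\end{prop}

\begin{proof}
Let $\CC^*$ act on $\CC^{d-1}\times\CC^2$ by $\lambda\cdot(x,y)=(\lambda x,\lambda^{-1}y)$, and denote the orbits by $\langle x,y\rangle$. The quotients
\[
Y_+=\{x\neq0\}/\CC^*,\qquad Y_-=\{y\neq0\}/\CC^*
\]
are complex manifolds: as for projective space, one gets charts by normalising a nonzero coordinate to $1$. Their complex structures agree on $Y_+\cap Y_-$. Define $\varphi_\pm\colon U_\pm\to Y_\pm$ by
\[
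\varphi_+[z:w]=\left\langle\frac{z}{|z|},\frac{\bar w}{|z|}\right\rangle,\qquad
\varphi_-[z:w]=\left\langle\frac{z}{|w|},\frac{\bar w}{|w|}\right\rangle .
\]
Normalising the first vector to length one exhibits both $U_+$ and $Y_+$ as circle quotients of $S^{2d-3}\times\CC^2$, and conjugating the second vector turns one circle action into the other. So $\varphi_+$ is a diffeomorphism, and in the same way so is $\varphi_-$. Let $J_\pm$ be the pullback of the complex structure of $Y_\pm$. Acting with $\lambda=|z|/|w|$ we see that
\[
\varphi_+(\tau[z:w])=\left\langle\frac{z}{|z|},\frac{|z|\,\bar w}{|w|^2}\right\rangle=\varphi_-[z:w],
\]
and therefore $J_-=\tau^*J_+$.

In the charts $z_1=1$ and $x_1=1$ the map $\varphi_+$ reads $(z,w)\mapsto(z,\bar w/|z|^2)$. It preserves orientation, because the number of conjugated coordinates is two. As $\tau$ reverses orientation, $J_-$ induces the opposite one.
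\end{proof}

\begin{rem}
The manifolds $Y_\pm$ are the two sides of the standard flip of birational geometry; for $d=2$ they are $\CC^2$ and its blow-up at the origin. Conjugating two coordinates is suggested by the stable structure used in \cite{GK} and \cite{Yang}, in which two summands of $T\CC\PP^d\oplus\CC\cong\mathcal O(1)^{\oplus(d+1)}$ are conjugated.
\end{rem}

\section{Almost complex structures on connected sums}\label{S:Sum}

Hopf's theorem states that a compact connected oriented manifold with boundary and with Euler characteristic zero has a nowhere vanishing vector field which points outward along the boundary, see \cite[Chapter 5, \S2]{Hirsch}.

\begin{proof}[Proof of Theorem \ref{T:Sum}]
For $k=1,2$ let $J_k$ be the structure on $M_k$. We may assume that $J_k$ is the standard structure of $\CC^d$ in some chart $\xi_k$ onto the open ball of radius $2$. Indeed, take a chart onto $\CC^d$ in which the matrix $J_k(0)$ is standard, and replace $J_k(p)$ by $J_k(\beta(p)p)$, where the real function $\beta$ is $0$ near the origin and $1$ outside a compact set. Then restrict and rescale the chart.

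Choose also two $J_-$-holomorphic charts $\zeta_1,\zeta_2$ onto the same ball, with disjoint domains in the interior of $P_-$. Delete the four balls $\{|\xi_k|\leq\frac12\}$ and $\{|\zeta_k|\leq\frac12\}$, and glue the remaining annuli by the inversion
\[
\xi_k=\zeta_k/|\zeta_k|^2 .
\]
The chart $\xi_k$ preserves orientation, while $\zeta_k$ and the inversion both reverse it. So the result is the oriented connected sum $X=M_1\#\CC\PP^d\#M_2$. It is the union of
\[
A=P_+\sqcup\bigl(M_1\setminus\{|\xi_1|<1\}\bigr)\sqcup\bigl(M_2\setminus\{|\xi_2|<1\}\bigr)
\quad\text{and}\quad
B=P_-\setminus\bigcup_{k=1,2}\{|\zeta_k|<1\}.
\]
Give $A$ the structures $J_+$, $J_1$, $J_2$, and give $B$ the structure $J_-$. This is a folded almost complex structure: near $P_+\cap P_-$ the structures of the two sides are interchanged by $\tau$, and near each sphere $|\zeta_k|=1$ by the inversion in that sphere.

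The maps $[z:w]\mapsto[tz:w]$ deformation retract $P_-$ onto the line $\{z=0\}\cong S^2$. Since $B$ is obtained from $P_-$ by removing two balls of even dimension, it is connected and
\[
\chi(B)=\chi(S^2)-2=0 .
\]
By Hopf's theorem and Lemma \ref{L:Reflect}, the structure on $A$ extends to $X$. It induces the given orientation on $A$, hence on all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Even $m$ was excluded in the introduction. For odd $m$ we show by induction that there is an almost complex structure inducing the standard orientation. For $m=1$ take the complex structure of $\CC\PP^{2n}$. To pass from $m$ to $m+2$, apply Theorem \ref{T:Sum} with $d=2n$, $M_1=m\#\CC\PP^{2n}$ and $M_2=\CC\PP^{2n}$.
\end{proof}

\begin{rem}\label{R:Explicit}
Instead of quoting Hopf's theorem one can write the vector field down. Identify $U_-$ with $Y_-$, so that $P_-=\{\rho\leq1\}$ with $\rho=|x||y|$. The field
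\[
\dot x=2x,\qquad \dot y_1=0,\qquad \dot y_2=(h+i)y_2,\qquad\text{where } h=\frac{|y_1|^2-|y_2|^2}{|y|^2}\in[-1,1],
\]
is $\CC^*$-invariant and descends to a field $v$ on $Y_-$. Use the charts $\zeta_1=4(y_1x,\,y_2/y_1)$ and $\zeta_2=4(y_2x,\,y_1/y_2)$, restricted to $|\zeta_k|<2$. Their domains lie in $\{\rho<1\}$, and they are disjoint because $h>0$ on the first and $h<0$ on the second.

Since $\dot\rho\geq\rho$, the field $v$ is transverse to $\partial P_-$ and nonzero where $x\neq0$. It is also nonzero where $y_1y_2\neq0$, as it rotates $y_2/y_1$. So it vanishes only at the centres of the two charts. Finally, differentiating along $v$ multiplies the two components of $\zeta_1$ by $2$ and $h+i$, and those of $\zeta_2$ by $2+h+i$ and $-h-i$. These factors have positive real part on the respective domains, so $v$ is transverse to the spheres $|\zeta_k|=1$. Thus $v|_B$ satisfies the hypothesis of Lemma \ref{L:Reflect}.
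\end{rem}

\end{document}
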